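# Horizon formation and bounce probability in the quantum Oppenheimer-Snyder model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Oppenheimer-Snyder model as seen by a stationary exterior observer, using Affine Coherent State Quantization (ACSQ). Earlier work replaced the Hamilton operator by its lower symbol and found bouncing trajectories that never reach the horizon. We treat the operator itself, for all three values of the curvature. For flat and open clouds we prove that the bounce probability at large mass is asymptotic to an explicit constant times $S^{-4\beta/5}e^{-S}$. Here $\beta$ labels the fiducial vector, and $S$ is the Bekenstein-Hawking entropy when the Hamiltonian is normalized to the ADM mass. For closed clouds of large mass we prove that the radius tends to $2M$ with probability one. The stationary observer therefore sees a black hole form.

## I. Introduction

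Quantum models of gravitational collapse often replace the classical singularity by a bounce. For an observer who falls with a dust cloud, this can be shown with exact wave packets [1]. It is harder to find out what a distant observer sees, because the Hamiltonian that generates Schwarzschild-Killing time is a transcendental function of the momentum.

For the Oppenheimer-Snyder (OS) model [2], this Hamiltonian was derived by Schmitz [3] in the flat case and quantized with ACSQ by Piechocki and Schmitz [4]. Kiefer and Mohaddes [5] extended both steps to open and closed clouds. The resulting operator is nonlocal, and its eigenfunctions were not found. References [4,5] instead study the trajectories generated by its lower symbol. For suitable fiducial vectors and masses near the Planck mass, these trajectories bounce outside the photon sphere, so no horizon forms. The review [6] lists the conflict between this picture and that of the comoving observer as an open issue.

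In this paper we solve the scattering problem for the operator of [4,5] at large mass. A bounce remains possible for flat and open clouds, but it is a tunnelling process. We determine its probability, including the power of the mass and the constant in front. For closed clouds we show that the horizon is approached with certainty.

A suppression by $e^{-S}$ has appeared in other settings. It follows from the tunnelling formula of Parikh and Wilczek [7], and Bezrukov, Levkov, and Sibiryakov [8] derived it semiclassically for the reflection of thin shells. Vaz and Wijewardhana [9] obtained it for inhomogeneous dust by matching wave functionals at the apparent horizon. An exponent of order $M^2$ also occurs in spin-foam estimates [10]. Recently, Lange and Reall [11] computed an exact bounce probability in Killing time for a charged shell close to extremality, where the Hamiltonian reduces to a Liouville one. Our boundary condition at the horizon is the analogue of theirs. What is new here is a proof of the complete leading asymptotics for the nonlocal OS operator, with no approximation of the Hamiltonian and no matching prescription.

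The plan is the following. Sections II and III recall the classical Hamiltonian and construct its operator. Section IV defines the bounce probability and states the results. We prove them in section V for flat and open clouds and in section VI for closed clouds. Section VII contains our conclusions, and three lemmas are proved in the appendices.

We set $G=c=\hbar=1$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the mass, except in appendix A, where the mass is fixed.

## II. Hamiltonian for the stationary observer

The Hamiltonian of [5] has an outside and an inside branch. A cloud that falls in from far away belongs to the outside branch, which is the one we study. With the area variable $A$ and its momentum $P$, it reads $H=-\gamma M$, where

$$
M=\frac R2\left(1-\frac{E^2}{\cosh^2P}\right),\qquad A=\frac{\gamma R^2}{2},\tag{1}
$$

$$
E=\sqrt{1-kr_s^2},\qquad \gamma=\frac{3E}{r_s^3}\int_0^{r_s}\frac{r^2\,dr}{\sqrt{1-kr^2}}.\tag{2}
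$$

Here $R$ is the curvature radius of the cloud, $r_s$ its coordinate radius, and $k=0,\pm1$. Flat, open, and closed clouds have $E=1$, $E>1$, and $0<E<1$, respectively.

The constant $\gamma$ equals one for $k=0$. It multiplies the whole reduced action, so it drops out of the classical equations and only rescales $\hbar$. If the generator of Killing time is normalized to the ADM mass, as in [12], then $\gamma=1$ for every $k$. We keep $\gamma$ to cover both conventions.

The sign of $H$ can be reversed by $P\to-P$. We therefore work with

$$
h=\sqrt{2\gamma}\,M=\sqrt A\,\sigma(P),\qquad \sigma(P)=1-\frac{E^2}{\cosh^2P},\tag{3}
$$

and denote its value by $m>0$. The horizon is at $A=m^2$, and we define

$$
S=2\pi m^2=\gamma\,4\pi M^2 .\tag{4}
$$

Under the flow of $h$, $\dot A$ has the sign of $P$, and $\dot P=-m/2A<0$. A cloud thus leaves the past horizon at $P=+\infty$ and approaches the future horizon at $P=-\infty$.

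## III. Quantization

As in [4,5], we use the coherent states $A^{-1/2}e^{iPx}\phi(x/A)$ in $L^2(\mathbb R_+,dx)$ with fiducial vector

$$
\phi(x)\propto x^{\beta-1/2}e^{-\beta x},\qquad s:=2\beta-\tfrac32>0 .
$$

The kernel that ACSQ assigns to $\sqrt A\,g(P)$ is the Fourier transform of $g$, taken at $x-y$, times

$$
\frac{1}{c^\phi_{-1}}\int_0^\infty\frac{dA}{\sqrt A}\,\phi\Big(\frac xA\Big)\phi\Big(\frac yA\Big)=c_\beta\,(xy)^{1/4}\rho(x,y),\qquad \rho(x,y)=\frac{2^sx^{s/2}y^{s/2}}{(x+y)^s}.\tag{5}
$$

Here $c^\phi_{-1}=\int|\phi|^2dx/x$ and $c_\beta=\sqrt{2\beta}\,\Gamma(2\beta-\frac32)/\Gamma(2\beta-1)$. The factor $c_\beta$ multiplies radius and mass alike. We remove it by a dilation of $\phi$, which leaves $\rho$ unchanged, so that $\sqrt A$ becomes $\sqrt x$. Without this dilation one has to read $M/c_\beta$ for $M$ below.

The Hamilton operator is then

$$
\hat h=x^{1/4}(1-E^2B)\,x^{1/4},\qquad B\varphi(x)=\int_0^\infty\kappa(x-y)\rho(x,y)\varphi(y)\,dy,\tag{6}
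$$

$$
\kappa(\tau)=\frac{\tau}{2\sinh(\pi\tau/2)},\qquad \int_{\mathbb R}\kappa(\tau)e^{-i\zeta\tau}d\tau=\frac1{\cosh^2\zeta}.\tag{7}
$$

Since $0<\rho\le1$ and $\int\kappa=1$, we have $\|B\|\le1$.

No boundary condition has to be chosen, because $\hat h$ is essentially self-adjoint on the $L^2$ functions of bounded support. To see this, let $\vartheta_n(x)=\vartheta(x/n)$ be a smooth cutoff. The kernel of $[\hat h,\vartheta_n]$ is bounded by a constant times $n^{-1}|\tau|\kappa(\tau)(n+|\tau|)^{1/2}$, with $\tau=x-y$. Its norm is therefore $O(n^{-1/2})$. Hence $\vartheta_n\psi\to\psi$ in the graph norm for every $\psi$ in the domain of the adjoint.

## IV. Collapse states and main results

With $\varphi=x^{1/4}\psi$, the eigenvalue equation $\hat h\psi=m\psi$ becomes

$$
D\varphi:=(1-V-E^2B)\varphi=0,\qquad V(x)=\frac m{\sqrt x}.\tag{8}
$$

We consider solutions that are bounded near $x=0$ and polynomially bounded at infinity.

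### A. Behavior at the horizon

The function $\Phi=E^2B\varphi$ is analytic near the positive axis, so $\varphi$ can be singular only at $x=m^2$. There it is a combination of $(x-m^2\mp i0)^{-1}$. These two distributions contain only negative and only positive momenta, respectively. They describe a cloud that approaches the future horizon and one that leaves the past horizon.

A *collapse state* is a solution in which nothing leaves the past horizon. Since (8) is real, it is the complex conjugate $\bar\varphi$ of a solution of the form

$$
\varphi=\frac{\Phi}{1-V+i0}.\tag{9}
$$

We shall work with (9).

### B. Behavior at infinity

Let $E\ge1$ and $\cosh p_\infty=E$. For large $x$, let $p(x)>0$ solve $\sigma(p)=V(x)$, and put

$$
e_\pm(x)=p^{-1/2}\exp\Big(\pm i\int^xp\,dx\Big).\tag{10}
$$

In the flat case $p\sim\sqrt m\,x^{-1/4}$. We continue these functions to large $x$ in the upper half plane. We also continue $\rho$, with all arguments taken in $[0,\pi]$.

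**Lemma 1.** *Fix $m>0$ and $E\ge1$.*

*(a) Let $\psi$ be polynomially bounded on a contour that is eventually horizontal, and let $D\psi$ decay exponentially along it. Then*

$$
\psi=a(x)e_++b(x)e_-+O(|x|^{-11/8}),\qquad a',b'=O(|x|^{-5/4}).
$$

*In particular, the amplitudes have limits $a$ and $b$.*

*(b) There is a function $f$, analytic in $\operatorname{Im}x>0$ and continuous up to the negative axis, that solves $Df=0$ with the $y$ integration running along the whole horizontal line through $x$. It obeys $f=O(|x|^{(s+1)/2})$ at the origin. Moreover, $f/e_+\to1$ as $|x|\to\infty$ in $\operatorname{Im}x\ge1$ and along the negative axis, where $f$ decays faster than any power.*

The proof is in appendix A.

For two functions as in (a), the conserved Wronskian is

$$
\mathcal W(\psi_1,\psi_2)=\lim_{X\to\infty}E^2\!\int_{x<X}\!\int_{y>X}\!\kappa\rho\,\big[\psi_1(x)\psi_2(y)-\psi_1(y)\psi_2(x)\big]dy\,dx=iv\,(b_1a_2-a_1b_2).\tag{11}
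$$

Here $v=2\tanh p_\infty/p_\infty$, with $v=2$ for $E=1$. Indeed, by (a) we may freeze $p$ and the amplitudes at $X$ and set $\rho=1$. For the pair $e^{\pm ipx}$, the expression then equals $-2iE^2\int_0^\infty\tau\kappa\sin(p\tau)\,d\tau=-i\sigma'(p)$, and $\sigma'(p)/p\to v$.

The collapse state $\bar\varphi\sim\bar a\,e_-+\bar b\,e_+$ has infalling amplitude $\bar a$ and expanding amplitude $\bar b$. As usual in one-dimensional scattering, we define the *bounce probability* as the ratio of the two fluxes,

$$
\mathcal P=|b/a|^2 .\tag{12}
$$

### C. Results

For $\operatorname{Re}z>-(s+1)/2$ define

$$
\Omega(z)=\int_0^1t^{z-1/2}(1-t)\Big(\frac{2\sqrt t}{1+t}\Big)^sdt,\qquad W_0(z)=\Big(\frac52\Big)^{4z/5}\Gamma\Big(\frac{2z+1}5\Big)\Gamma\Big(\frac{2z+3}5\Big),
$$

$$
W(z)=\lim_{n\to\infty}W_0\big(z+\tfrac52n\big)\prod_{l=0}^{n-1}\Omega\big(z+\tfrac52l\big).\tag{13}
$$

Appendix C shows that the limit exists and is positive for real $z$.

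**Theorem 1 (flat and open clouds).** *Fix $\beta>3/4$ and $E\ge1$. For all sufficiently large masses the collapse state exists and is unique up to a factor. As $M\to\infty$,*

$$
\mathcal P=C_\beta\left(\frac{2\pi E^4}{S}\right)^{4\beta/5}e^{-S}\,\big(1+o(1)\big),\tag{14}
$$

*where*

$$
C_\beta=\left[\frac{2^{4\beta-4}\,\Gamma(2\beta)\,W(\frac{11}4-\beta)^2}{\pi^{2\beta+1}\,(5/2)^{7/5}}\right]^2>0 .\tag{15}
$$

*The remaining flux goes into the future horizon.*

**Theorem 2 (closed clouds).** *Fix $\beta>3/4$ and $0<E<1$. There is an $m_0$ such that the spectrum of $\hat h$ in $(m_0,\infty)$ is purely absolutely continuous. Let $\Psi(T)$ be the evolution in Killing time of any state in this spectral subspace. Then*

$$
\lim_{T\to\pm\infty}\big\|\,[F(\hat R)-F(2\hat M)]\,\Psi(T)\big\|=0\tag{16}
$$

*for every continuous $F$ that vanishes at infinity.*

## V. Bounce probability in the flat and open cases

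### A. Continuation to complex area

We deform the contour in the manner of Aguilar and Combes [13]. Let

$$
\Gamma=\{t+i\min(t,1):t\ge0\}.
$$

The poles of $\kappa$ nearest to the real axis are at $\pm2i$. A solution of the form (9) therefore extends analytically from the positive axis up to $\Gamma$, and it solves (8) there with the integral taken along $\Gamma$. Conversely, a solution on $\Gamma$ extends down to one of the form (9). The amplitudes $a,b$ agree on the two contours, since (8) expresses the values on one through those on the other and reproduces $e_\pm$ to leading order.

On $\Gamma$ and on the negative axis we use the $L^2$ product with measure $d\operatorname{Re}x$ and the weight

$$
w^2=\operatorname{Im}(-x^{-1/2})>0 .
$$

On $\Gamma$, $w^2$ is comparable to $t^{-1/2}$ for $t\le1$ and to $t^{-3/2}$ for $t\ge1$.

We have $\rho=[1-(x-y)^2/(x+y)^2]^{s/2}$, and $\kappa$ is real on the horizontal part of $\Gamma$. The anti-Hermitian part of $B$ on $\Gamma$ thus has a kernel $\lesssim e^{-|t-t'|/2}(1+t)^{-1}(1+t')^{-1}$. Let $\mathcal G$ be the quadratic form of the anti-Hermitian part of $D$, so that $\mathcal G[\psi]=\operatorname{Im}\langle\psi,D\psi\rangle$ for decaying $\psi$. For $m$ above some $m_0$ we obtain

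$$
\tfrac m2\|w\psi\|_\Gamma^2\le\mathcal G[\psi]\le2m\|w\psi\|_\Gamma^2 .\tag{17}
$$

This estimate holds for every $E$.

If $\psi$ is as in Lemma 1(a), we integrate $\bar\psi D\psi$ up to $t=X$ and let $X\to\infty$. The boundary term is given by (11). Since $e_\pm(t+i)\sim e^{\mp p_\infty}e_\pm(t)$, we find

$$
\mathcal G[\psi]-\operatorname{Im}\langle\psi,D\psi\rangle=\tfrac v2\big(e^{-2p_\infty}|a|^2-e^{2p_\infty}|b|^2\big).\tag{18}
$$

By (17) and (18), a solution of $D\varphi=0$ with $a=0$ vanishes. This proves uniqueness.

### B. An exact expression for the reflected wave

The function $f$ of Lemma 1(b) has no reflected wave, but it solves an equation on the whole line. We use it to construct the physical solution. Deform its contour to $(-\infty,0]\cup\Gamma$, and let $D$ on each piece include only the integral over that piece. Then $Df=j$ on $\Gamma$ and $Df=J$ on the negative axis, where

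$$
j(x)=E^2\int_{-\infty}^0\kappa\rho\,f(y)\,dy,\qquad J(y)=E^2\int_\Gamma\kappa\rho\,f(x)\,dx .\tag{19}
$$

On the negative axis $B$ is Hermitian and $-V=imw^2$. Denoting the norm there by $\|\cdot\|_-$, we have

$$
m\|w\psi\|_-\le\|D\psi/w\|_-\tag{20}
$$

for decaying $\psi$. The kernel in (19) is bounded near the origin and decays exponentially in both variables. Therefore

$$
\|j/w\|_\Gamma\lesssim\|wf\|_-\le m^{-1}\|J/w\|_-\lesssim m^{-1}\|wf\|_\Gamma .\tag{21}
$$

By (17), $D+i\epsilon$ is invertible on $\Gamma$ for $\epsilon>0$. A weak limit of $-(D+i\epsilon)^{-1}j$ as $\epsilon\to0$ is a function $\chi$ with

$$
D\chi=-j,\qquad\|w\chi\|_\Gamma\le2m^{-1}\|j/w\|_\Gamma .\tag{22}
$$

The equation itself shows that $\chi$ is polynomially bounded. Thus $\varphi=f+\chi$ solves (8) on $\Gamma$.

The kernel of $B$ is symmetric. Integrating $\varphi Df-fD\varphi$ along $\Gamma$ and using (11), we get the exact relation

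$$
v|b|=\Big|\int_\Gamma\varphi\,j\,dx\Big|=\Big|\int_{-\infty}^0fJ\,dy+\int_\Gamma\chi j\,dx\Big| .\tag{23}
$$

We also need $a$. The function $f$ has amplitudes $(1,0)$, so (17), (18), and (21) give $\|wf\|_\Gamma=O(m^{-1/2})$. It follows that $\|j/w\|_\Gamma=O(m^{-3/2})$, $\|w\chi\|_\Gamma=O(m^{-5/2})$, and $b=O(m^{-2})$. We now apply (18) to $\chi$, whose amplitudes are $(a-1,b)$, and obtain

$$
a=1+O(m^{-2}),\qquad b=O(m^{-2}).\tag{24}
$$

In particular $\varphi\ne0$, which proves existence.

### C. Flux through the horizon

We return to the real axis and evaluate $\operatorname{Im}\int_0^X\bar\varphi\,\Phi\,dx$ in two ways. By (9), only the pole contributes, and $(1-V)'=1/2m^2$ there. On the other hand, $\Phi=E^2B\varphi$ and the kernel is real and symmetric, so only the boundary term (11) remains. Hence

$$
2\pi m^2|\Phi(m^2)|^2=\tfrac v2\big(|a|^2-|b|^2\big).\tag{25}
$$

This says that all the flux that is not reflected goes into the horizon.

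The same argument applies to $u_\varphi=e^{-\pi x/2}\varphi$, which decays exponentially. In the equation for $u_\varphi$, the kernel $\kappa$ is replaced by

$$
n(\tau)=e^{-\pi\tau/2}\kappa(\tau)=\frac{\tau}{e^{\pi\tau}-1}=\frac\tau2\coth\frac{\pi\tau}2-\frac\tau2 .\tag{26}
$$

The even part of $n$ is the kernel found in [4,5] for the inside branch. It does not contribute to the imaginary part. The odd part gives $2\pi m^2e^{-\pi m^2}|\Phi(m^2)|^2=\frac12E^2I[u_\varphi]$, where

$$
I[u]=\operatorname{Im}\iint u^*(x)\,(y-x)\,\rho(x,y)\,u(y)\,dx\,dy,\qquad u^*(x)=\overline{u(\bar x)} .\tag{27}
$$

Comparison with (25) yields a second exact relation,

$$
v\big(|a|^2-|b|^2\big)=E^2e^{\pi m^2}I[u_\varphi].\tag{28}
$$

The kernel in (27) has no poles. We may therefore move the $y$ contour into the upper half plane and the $x$ contour to its mirror image.

### D. Large-mass limit

Both (23) and (28) are governed by the region deep inside the horizon where $x$ is of order

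$$
L=(m/E^2)^{2/5}.
$$

Put $u=e^{-\pi x/2}f$.

**Lemma 2.** *There are a ray $\arg x=\theta\in(0,\pi/4)$, a constant $c>0$, and numbers $N=N(m)>0$ with the following properties. On the ray, $U_m(X)=u(LX)/N$ satisfies*

$$
|U_m(X)|\lesssim\min(1,|X|)^{(s+1)/2}e^{-c|X|/E}.\tag{29}
$$

*Every sequence $m\to\infty$ has a subsequence along which $U_m$ converges pointwise to a nonzero solution of*

$$
U(X)=-\sqrt X\int_X^{\infty e^{i\theta}}(Y-X)\,\rho(X,Y)\,U(Y)\,dY .\tag{30}
$$

**Lemma 3.** *A solution of (30) obeying (29) is unique up to a factor. It can be normalized so that*

$$
\tilde U(z):=\int_0^{\infty e^{i\theta}}X^{z-1}U\,dX=e^{2\pi iz/5}W(z),\qquad I[U]=2\pi(5/2)^{7/5}.\tag{31}
$$

These lemmas are proved in appendices B and C. We now pass to a subsequence as in Lemma 2 and evaluate (23) and (28).

Moving $\Gamma$ to the ray in (19) gives

$$
J(y)=E^2e^{\pi y/2}\int_0^{\infty e^{i\theta}}\frac{x-y}{1-e^{-\pi(x-y)}}\,\rho(x,y)\,u(x)\,dx .
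$$

Here $|\rho|\lesssim|y/x|^{s/2}$, and $\rho\sim2^s(y/x)^{s/2}$ for $|x|\gg|y|$. Put $J_0=NL^{2-s/2}$. The bound (29) and dominated convergence give, respectively,

$$
|J(y)|\lesssim J_0|y|^{s/2}(1+|y|)e^{\pi y/2},\qquad \frac{J(y)}{J_0}\to2^sE^2\,\tilde U(2-\tfrac s2)\,y^{s/2}e^{\pi y/2}.\tag{32}
$$

On the negative axis let $f_0=-J/V$. Then $D(f-f_0)=-(1-E^2B)f_0$, so (20) gives $\|w(f-f_0)\|_-\lesssim J_0/m^2$. Hence

$$
\int_{-\infty}^0 fJ\,dy=-\int_{-\infty}^0\frac{J^2}{V}\,dy+O(J_0^2/m^2).
$$

By (21) and (22), the term with $\chi$ in (23) is $O(J_0^2/m^3)$. We insert (32) and use $E^2/m=L^{-5/2}$ together with

$$
\int_{-\infty}^0|y|^{s+1/2}e^{\pi y}dy=\Gamma(2\beta)\,\pi^{-2\beta}.
$$

The result is

$$
v|b|=E^2N^2L^{3/2-s}\Big[4^s\,\Gamma(2\beta)\,\pi^{-2\beta}\,|\tilde U(2-\tfrac s2)|^2+o(1)\Big].\tag{33}
$$

In (28) we have $u_\varphi=u+e^{-\pi x/2}\chi$. We integrate the first term along the ray and the second along $\Gamma$. Since $\|w\chi\|_\Gamma\lesssim J_0/m^2=o(N)$, the terms containing $\chi$ are $o(N^2L^2)$. With (24) and (29) we obtain

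$$
v\,(1+o(1))=E^2e^{\pi m^2}N^2L^3\big(I[U]+o(1)\big).\tag{34}
$$

Dividing (33) by (34) removes the unknown $N$ and the normalization of $U$. By Lemma 3,

$$
\Big|\frac ba\Big|=e^{-\pi m^2}L^{-2\beta}\left[\frac{4^s\,\Gamma(2\beta)\,W(2-\frac s2)^2}{2\pi^{2\beta+1}(5/2)^{7/5}}+o(1)\right].\tag{35}
$$

The constant does not depend on the subsequence, so (35) holds as $m\to\infty$. Squaring it and using $L^{-4\beta}=(2\pi E^4/S)^{4\beta/5}$ proves Theorem 1. ∎

## VI. Horizon formation in the closed case

For $E<1$ we have $\hat h\ge(1-E^2)\sqrt x$. Let $z=m-i\epsilon$ with $m>m_0$ and $\epsilon>0$. Let $\eta$ be a polynomial with real coefficients times $e^{-x}$; such functions span a dense subspace. Then $\varphi=x^{1/4}(\hat h-z)^{-1}\eta$ is square integrable and satisfies

$$
\varphi=\frac{E^2B\varphi+x^{-1/4}\eta}{1-z/\sqrt x}.
$$

The pole $x=z^2$ lies in the lower half plane. Thus $\varphi$ extends analytically up to $\Gamma$, is square integrable there, and solves the deformed equation.

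On $\Gamma$ we have $\operatorname{Im}(-z/\sqrt x)\ge mw^2$, so the lower bound in (17) remains valid. It gives

$$
|\langle\eta,(\hat h-z)^{-1}\eta\rangle|=\Big|\int_\Gamma x^{-1/4}\eta\,\varphi\,dx\Big|\lesssim m^{-1}\|x^{-1/4}\eta/w\|_\Gamma^2 ,
$$

uniformly in $\epsilon$. By Stone's formula, the spectral measure of $\eta$ has a bounded density on $(m_0,\infty)$. The spectrum there is therefore purely absolutely continuous.

Next we compare $\hat h$ with $\sqrt x$:

$$
(\hat h+1)^{-1}-(\sqrt x+1)^{-1}=E^2\big[(\hat h+1)^{-1}x^{1/4}\big]\,B\,\frac{x^{1/4}}{\sqrt x+1}.
$$

The factor in square brackets is bounded. The rest is compact, because $B$ restricted to a bounded interval is Hilbert-Schmidt and the last factor vanishes at infinity. By the Stone-Weierstrass theorem, $F(\hat h)-F(\sqrt x)$ is compact for every continuous $F$ that vanishes at infinity.

A state in the absolutely continuous subspace tends weakly to zero as $T\to\pm\infty$, and a compact operator turns this into convergence in norm. Since $\hat R=\sqrt{2/\gamma}\,\sqrt x$ and $2\hat M=\sqrt{2/\gamma}\,\hat h$, this proves Theorem 2. ∎

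## VII. Summary and conclusion

We have determined what the stationary observer sees in the quantum OS model of [4,5] when the mass is large. A closed cloud has no bound states and cannot oscillate forever: its radius settles at $2M$. A flat or open cloud goes into the horizon, except with a probability that satisfies

$$
\ln\mathcal P=-S-\tfrac{4\beta}5\ln S+\text{const}+o(1).
$$

The quantization ambiguity $\beta$ decided in [4,5] whether a bounce occurs at all. In the full theory at large mass it changes only the prefactor. The absence of a horizon noted in [6] is thus a feature of the lower-symbol trajectories at small mass, and it does not persist for heavy clouds.

The exponent has a simple interpretation. Inside the horizon the classical momentum has imaginary part $\pm\pi/2$. Crossing the interval $0<A<m^2$ inwards and outwards costs a factor $e^{-\pi m^2}$ in the amplitude. The reflection takes place near $A=0$, which is why the prefactor depends on the fiducial vector.

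Our results concern the outside branch and the fiducial vectors used in [4,5]. They hold at fixed $\beta$ and $r_s$ as $M\to\infty$, so they do not contradict the bounces found there near the Planck mass. We have not estimated $m_0$ or the rate of convergence in (14). The model also contains no Hawking radiation.

## Appendix A: Solutions at large area

We prove Lemma 1 by reducing (8) to a perturbed ordinary differential equation, to which Levinson's method [14] applies. All integral operators act along horizontal lines, where $|x|$ is large.

For small $V$, the function $\sigma(\zeta)-V$ has only the zeros $\pm p$ in the strip $|\operatorname{Im}\zeta|\le1$, and $p^2$ is analytic in $V$. Thus

$$
\sigma(\zeta)-V=e(V,\zeta)\,\frac{\zeta^2-p^2}{\zeta^2+4},
$$

where $e=1-V+O(\zeta^{-2})$ is analytic and has no zeros in the strip.

Let $\mathcal E$ be the operator with symbol $e(V(x),\zeta)$, with the $x$ dependence ordered to the left. It equals $1-V$ plus an integral operator with kernel $O(e^{-|x-y|})$. It differs by $O(V)$ from the convolution with symbol $e(0,\zeta)$, whose inverse is of the same type. A Neumann series therefore inverts $\mathcal E$ in any weighted supremum norm whose weight has logarithmic derivative at most $1/2$ along the line.

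We have $(p^2)'=O(|x|^{-3/2})$ and $|\rho-1|\lesssim|x|^{-2}(1+|x-y|)^{s+2}$. Consequently

$$
D=\mathcal E\big[1-(4+p^2)(4-\partial_x^2)^{-1}\big]+\mathcal R,
$$

where $\mathcal R$ has a kernel $O(|x|^{-3/2}e^{-3|x-y|/4})$. With $\eta=(4-\partial_x^2)^{-1}\psi$, the equation $D\psi=g$ is equivalent to

$$
\eta''+p^2\eta=G,\qquad\psi=(4+p^2)\eta-G,\qquad G=\mathcal E^{-1}(\mathcal R\psi-g).\tag{A1}
$$

The functions (10) obey $e_\pm''+p^2e_\pm=Qe_\pm$ with $Q=O(|x|^{-2})$. We also have $1/|p|\lesssim|x|^{1/4}$.

*Part (a).* Cut $\psi$ off to the left of a distant point, and freeze the coefficients there. This changes $g$ by an exponentially decaying term. On the horizontal line, $|e_\pm|$ is comparable to $|p|^{-1/2}$.

Write $\eta=\alpha_+e_++\alpha_-e_-$ by variation of constants. If $\psi=O(|x|^\nu|p|^{-1/2})$, then (A1) gives $\alpha_\pm'=O(|x|^{\nu-5/4})$. Each iteration thus lowers $\nu$ by $1/4$, up to a logarithm, until the $\alpha_\pm$ are bounded. Then $\alpha_\pm'=O(|x|^{-5/4})$ and $G=O(|x|^{-11/8})$. The second equation in (A1) gives the claim.

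*Part (b).* On the half plane $\operatorname{Im}x>Y$ we solve the second equation in (A1), with $g=0$, together with

$$
\eta(x)=e_+(x)+\frac1{2i}\int_{x+i\infty}^x\big[e_+(x)e_-(y)-e_-(x)e_+(y)\big](G-Q\eta)(y)\,dy .
$$

We use analytic functions with the norm $\sup|\eta/e_+|$. All kernels are analytic in $x$ at fixed real $x-y$, so the operators preserve analyticity.

Since $\operatorname{Re}p>0$, the second term in the bracket is bounded in modulus by the first. The integral is therefore at most a constant times

$$
|e_+(x)|\int|p|^{-1}|y|^{-3/2}|dy|\lesssim|e_+(x)|\,|x|^{-1/4}.
$$

For large $Y$ the map is a contraction. Dividing the resulting $\psi$ by $4+p_\infty^2$ gives $f=e_+(1+O(|x|^{-1/4}))$.

Finally, $Bf$ is analytic within distance two of the line of integration, and $1-V$ vanishes only at $x=m^2$. The formula $f=E^2Bf/(1-V)$ therefore continues $f$ downwards in finitely many steps, to the whole upper half plane and to the negative axis. Each step preserves $f/e_+\to1$. At the origin, $\rho=O(|x|^{s/2})$ and $(1-V)^{-1}=O(|x|^{1/2})$ give the stated bound. Along the negative axis $\operatorname{Im}p\le-\text{const}\,|x|^{-1/2}$, so $e_+$ decays at least like $\exp(-\text{const}\,|x|^{1/2})$. ∎

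## Appendix B: Convergence near the center

We prove Lemma 2. Write $x=te^{i\theta}$ and $y=t'e^{i\theta}$; the small constants $\theta$ and $c$ are fixed below. Define

$$
\lambda(t)=\min\{1,(t/m^2)^{1/4}\},\qquad\omega(t)=\min\{1,t/L\}^{(s+1)/2}\exp\Big(-c\int_0^t\lambda\Big),
$$

and let $N=\sup|u|/\omega$ on the ray. By Lemma 1(b), $N$ is finite if $c<\frac\pi2\cos\theta$. Since $\lambda$ is nondecreasing and $\lambda(L)=1/(EL)$, the bound (29) follows.

On the ray, $u$ satisfies

$$
(1-V)u(x)=E^2\int_0^{\infty e^{i\theta}}n(x-y)\rho(x,y)u(y)\,dy+e^{-\pi x/2}j(x).\tag{B1}
$$

There we have

$$
0<\rho\le\min\{1,2^s(t/t')^{s/2}\},\qquad|1-V|\ge\sin(\theta/2)\max\{1,|V|\}.
$$

### 1. The source term

The bound in (32) uses only (29). With (20) it gives $\|wf\|_-\lesssim J_0/m$.

Let $N_-$ be the supremum of $|f(y)|\,|y|^{-(s+1)/2}$ on $[-1,0)$, which is finite. The equation $Df=J$ gives $N_-\lesssim m^{-1}(J_0+N_-+\|wf\|_-)$, so $N_-\lesssim J_0/m$. Inserting both bounds into (19), with $|\rho|\lesssim|x/y|^{s/2}$, we find

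$$
|j(x)|\lesssim m^{-1}J_0\,t^{s/2}(1+t)\,e^{-\pi\operatorname{Re}x/2}.
$$

The last term of (B1), divided by $(1-V)N\omega$, is thus $O(1/m)$ uniformly on the ray.

### 2. The limit equation

By (29), a subsequence of $U_m$ has a weak-* limit $U$. For fixed $X$ we have $E^2L^2/(1-V(LX))\to-\sqrt X$. Moreover, $n(L(X-Y))/L$ tends to $Y-X$ for $|Y|>|X|$ and to zero otherwise, and it is $\lesssim1+|Y|$.

The rescaled kernel of (B1), multiplied by the bound (29), therefore converges in $L^1$. Hence $U_m(X)$ converges for every $X$, and the limit solves (30).

### 3. The limit is not zero

Choose $t_m$ with $|u(t_me^{i\theta})|\ge\frac12N\omega(t_m)$.

Suppose first that $t_m/L$ is bounded along a subsequence. Using $|n(x-y)|\lesssim1+t'$ in (B1), we get

$$
\tfrac12\lesssim\int(L^{-1}+|Y|)\,|Y|^{-s/2}\,|U_m(Y)|\,|dY|+O(1/m).
$$

By dominated convergence, $U\neq0$.

It remains to exclude $t_m/L\to\infty$. Put $\ell=1/\lambda(t_m)$, so that $t_m/\ell\to\infty$. Let $g_m(\tau)$ be the value of $u/(N\omega)$ at $t=t_m+\ell\tau$. Then $|g_m|\le1$ and $|g_m(0)|\ge\frac12$. We may assume that $t_m/m^2\to\xi\in[0,\infty]$.

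The kernel of (B1), multiplied by $\omega(t')/[(1-V)\omega(t)]$, is bounded by a constant times

$$
\lambda(t)^2(1+|t-t'|)\times\begin{cases}e^{-c\lambda(t)(t'-t)},&t'>t,\\ e^{-(\pi\cos\theta-c)(t-t')},&t'<t.\end{cases}
$$

In the variable $\tau$ it therefore converges in $L^1$ to a convolution kernel $K$. As in step 2, a subsequence of $g_m$ converges pointwise to a bounded solution of $g=K*g$ with $g(0)\ne0$.

By Wiener's lemma [15], if $K\in L^1(\mathbb R)$ and $1-\hat K$ has no real zero, then $\delta-K$ has a convolution inverse in $\delta+L^1$. In that case $g=0$, which is a contradiction. We check the hypothesis in the two possible cases.

*Case $\xi=0$.* The limit equation is

$$
g(\tau)=-E^2e^{5i\theta/2}\int_\tau^\infty(\tau'-\tau)e^{-c(\tau'-\tau)}g(\tau')\,d\tau' .
$$

Its symbol $1+E^2e^{5i\theta/2}(c-i\zeta)^{-2}$ has no real zero if $0<c<E\sin(5\theta/4)$.

*Case $\xi>0$.* Put $V_0=e^{-i\theta/2}\xi^{-1/2}$ and $\lambda_0=\min(1,\xi^{1/4})$. By (7) and (26), we must show that $1-V_0+E^2/\sinh^2\zeta$ has no zero on the line $\operatorname{Im}(e^{i\theta}\zeta)=c\lambda_0$.

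The zeros are $\pm q+i\pi l$ with $l\in\mathbb Z$, where

$$
\sinh^2q=\frac{E^2}{V_0-1},\qquad\operatorname{Re}q\ge0,\qquad0<\operatorname{Im}q\le\frac\pi2 .
$$

From $\sin(\theta/2)\le|V_0-1|\le2/\lambda_0^2$ we get $\operatorname{Re}q=O(\ln(1/\theta))$ and $|q|\gtrsim\lambda_0$, uniformly in $\xi$. Fix $\theta$ so small that

$$
d:=\tan\theta\,\operatorname{Re}q+\operatorname{Im}q\le\tfrac{3\pi}4\qquad\text{for all }\xi .
$$

At the zeros, $\operatorname{Im}(e^{i\theta}\zeta)=(\pm d+\pi l)\cos\theta$. The smallest positive value is at least $\min(d,\pi/4)\cos\theta\gtrsim\lambda_0$. A sufficiently small $c$, independent of $\xi$, thus avoids all zeros. ∎

## Appendix C: Solution of the limit equation

### 1. The function $W$

For $s=0$, $\Omega$ reduces to $\Omega_0(z)=[(z+\frac12)(z+\frac32)]^{-1}$, and $W_0(z)=\Omega_0(z)W_0(z+\frac52)$.

The function $(1-t)(\rho(t,1)-1)$ vanishes to third order at $t=1$. Integration by parts then gives $\Omega/\Omega_0=1+O(|z|^{-2})$ for large $|z|$. Hence

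$$
W(z)=W_0(z)\prod_{l\ge0}\frac{\Omega}{\Omega_0}\big(z+\tfrac52l\big)
$$

converges and agrees with (13). The product tends to one as $|z|\to\infty$, and $W(z)=\Omega(z)W(z+\frac52)$. It follows that $W$ is analytic for $\operatorname{Re}z>-(s+1)/2$, is positive for real $z$ in this region, and has no zeros for large $\operatorname{Re}z$.

### 2. Uniqueness

The Mellin transform of (30) is

$$
\tilde U(z)=-\Omega(z)\,\tilde U(z+\tfrac52).\tag{C1}
$$

The function $e^{2\pi iz/5}W(z)$ solves the same recursion. The ratio of the two therefore has period $5/2$. It is analytic for large $\operatorname{Re}z$ and so extends to an entire function.

In vertical strips, (29) gives $|\tilde U|\lesssim e^{-\theta\operatorname{Im}z}$. By Stirling's formula, $|W|$ behaves like $e^{-2\pi|\operatorname{Im}z|/5}$ times a power. Up to powers, the ratio thus grows at most like $e^{(4\pi/5-\theta)\operatorname{Im}z}$ upwards and like $e^{\theta|\operatorname{Im}z|}$ downwards. Since $0<\theta<4\pi/5$, this excludes every Fourier mode $e^{4\pi ilz/5}$ with $l\neq0$. The ratio is constant, which proves the first part of (31).

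### 3. The flux

Let first $s>1$. The double integral in (27) is purely imaginary and equals $iI[U]$. We insert the inverse Mellin transform of $U^*$ along $\operatorname{Re}z=\frac32$ and use

$$
\int_0^\infty t^{-z}(1-t)\rho(t,1)\,dt=\Omega(\tfrac12-z)-\Omega(z-\tfrac52).
$$

All integrals converge absolutely. Together with (C1) this gives

$$
\begin{aligned}
iI[U]&=\frac1{2\pi i}\int\tilde U^*(z)\,\tilde U(3-z)\big[\Omega(\tfrac12-z)-\Omega(z-\tfrac52)\big]dz\\
&=\frac1{2\pi i}\int\big[Z(z-\tfrac52)-Z(z)\big]dz,
\end{aligned}
$$

where

$$
Z(z)=\tilde U^*(z)\,\tilde U(\tfrac12-z)=e^{i\pi(1-4z)/5}\,W(z)\,W(\tfrac12-z).
$$

This function is analytic for $-1\le\operatorname{Re}z\le\frac32$. The reflection formula for the Gamma function gives

$$
W_0(z)W_0(\tfrac12-z)=\frac{\pi^2(5/2)^{2/5}}{\sin\frac{\pi(2z+1)}5\,\sin\frac{\pi(2z+3)}5}.
$$

Thus $Z\to0$ as $\operatorname{Im}z\to-\infty$, and $Z\to4\pi^2(5/2)^{2/5}$ as $\operatorname{Im}z\to+\infty$. By Cauchy's theorem, the last integral equals $-\frac52$ times this limit. Hence $I[U]=2\pi(5/2)^{7/5}$ for $s>1$.

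The product for $W$ is analytic in $s$ near the positive axis, with locally uniform bounds. By Mellin inversion the same holds for $U$ and $U^*$, and therefore for the double integral in (27). The value of $I[U]$ thus extends to all $s>0$. ∎
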